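\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{question}{Question}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\II}{\mathcal I}
\newcommand{\PP}{\mathbb P}
\newcommand{\VV}{\mathbb V}
\newcommand{\NS}{\mathsf{NS}}
\newcommand{\bd}{\mathsf{bd}}
\newcommand{\Dl}{\mathsf{Dl}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\pty}{\operatorname{par}}
\newcommand{\restr}{{\upharpoonright}}

\title{Silver Forcing, Ideal Topologies and the Necessity of Diamond}
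\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Holy, Koelbing, Schlicht and Wohofsky proved that $\kappa$-Silver forcing satisfies Axiom~$A^*$ if $\kappa$ is inaccessible or $\diamondsuit_\kappa$ holds. We find the exact hypothesis, for every regular uncountable $\kappa$: the axiom is equivalent to Shelah's principle $\Dl_\kappa$, and if this principle fails, then the forcing collapses $2^\kappa$ to $\kappa$. In particular, $\omega_1$-Silver forcing preserves $\omega_2$ if and only if $\diamondsuit$ holds. We prove the corresponding dichotomy for all ideals that extend the nonstationary ideal.

We also determine, among all ideal topologies on $2^\kappa$, those in which meager sets are nowhere dense.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\kappa$ is a regular uncountable cardinal. No cardinal arithmetic is assumed, and \emph{inaccessible} means strongly inaccessible. By an \emph{ideal} we mean a proper ${<}\kappa$-complete ideal on $\kappa$ which includes the ideal $\bd_\kappa$ of bounded sets. We write $\NS_\kappa$ for the nonstationary ideal and $\II^*$ for the filter dual to $\II$.

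\begin{definition}
\emph{Grigorieff forcing} $\PP_\II$ consists of the partial functions $f$ from $\kappa$ to $2$ with $\dom(f)\in\II$, where $g\le f$ if $g\supseteq f$. We write
\[Y_f=\kappa\setminus\dom(f)\quad\text{and}\quad[f]=\{x\in2^\kappa\mid f\subseteq x\}.\]
The \emph{$\II$-cones} $[f]$, for $f\in\PP_\II$, are a basis of the \emph{$\II$-topology} on $2^\kappa$. A set is \emph{$\II$-meager} if it is a union of $\kappa$-many $\II$-nowhere dense sets. \emph{$\kappa$-Silver forcing} $\VV_\kappa$ is the dense suborder of $\PP_{\NS_\kappa}$ of those $f$ for which $Y_f$ is a club.
\end{definition}

These topologies are the subject of \cite{hksw}, where the $\NS_\kappa$-topology is called the \emph{Edinburgh topology}. Topological terms without a prefix refer to the $\bd_\kappa$-topology. We will use the Baire category theorem \cite[Proposition~1.3]{hksw}: for every ideal $\II$, an intersection of $\kappa$-many $\II$-open $\II$-dense sets is $\II$-dense.

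We identify sets of ordinals with their characteristic functions, and write $+$ for symmetric difference. Translations $x\mapsto z+x$ map $\II$-cones to $\II$-cones. For $Y\in\II^*$, the power set $\mathcal P(Y)$ is an $\II$-cone. If $A\in\II$ and $x\mapsto x\restr A$ is injective on $X$, then $X$ is $\II$-nowhere dense, since every $\II$-cone has a subcone that meets $X$ in at most one point.

We call $\II$ a \emph{P-ideal} if for all $A_i\in\II$, $i<\kappa$, there is $A\in\II$ such that every $A_i\setminus A$ is bounded.

\begin{observation}\label{obs:normal}
An ideal $\II\supseteq\NS_\kappa$ is a P-ideal if and only if it is normal.
\end{observation}
\begin{proof}
The diagonal union $\nabla_{i<\kappa}A_i$ includes each $A_i\setminus(i+1)$. Conversely, if $A_i\setminus A\subseteq\gamma_i<\kappa$ for all $i$, and $C$ is the club of closure points of $i\mapsto\gamma_i$, then $\nabla_{i<\kappa}A_i\subseteq A\cup(\kappa\setminus C)$.
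\end{proof}

The following notion is due to Friedman, Khomskii and Kulikov \cite{fkk}. We use it in the form of \cite[Definition~6.1]{hksw}.

\begin{definition}\label{def:axioma}
Let $\PP$ be $\PP_\II$ or $\VV_\kappa$. Then $\PP$ satisfies \emph{Axiom $A^*$} if it carries partial orders $\le_\alpha$ for $\alpha<\kappa$, with ${\le_0}={\le}$, such that:
\begin{enumerate}
\item[(A1)] If $\alpha\le\beta$ and $g\le_\beta f$, then $g\le_\alpha f$.
\item[(A2)] If $\lambda\le\kappa$ and $f_\beta\le_\alpha f_\alpha$ for all $\alpha\le\beta<\lambda$, then some $g\in\PP$ satisfies $g\le_\alpha f_\alpha$ for all $\alpha<\lambda$.
\item[(A3)] If $D$ is dense below $f$ and $\alpha<\kappa$, then there are $g\le_\alpha f$ and $E\subseteq D$ of size at most $\kappa$ with $[g]\subseteq\bigcup_{h\in E}[h]$.
\end{enumerate}
Conditions whose cones intersect are compatible, so $E$ is predense below $g$. If only predensity is required in (A3), we speak of \emph{Axiom $A$}.
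\end{definition}

\begin{observation}\label{obs:fusion}
Axiom $A$ implies that $\PP$ preserves $\kappa^+$. Axiom $A^*$ for $\PP_\II$ implies that $\II$-meager sets are $\II$-nowhere dense.
\end{observation}
\begin{proof}
This is the usual fusion argument. Given $f_0$ and dense sets $D_\alpha$ for $\alpha<\kappa$, obtain $f_{\alpha+1}\le_\alpha f_\alpha$ from (A3) for $D_\alpha$, and use (A2) at limit stages, including $\kappa$. For the first statement, let $D_\alpha$ consist of the conditions deciding the value at $\alpha$ of a given name for a function $\kappa\to\kappa^+$. For the second, let it consist of the conditions whose cone avoids the $\alpha$-th given $\II$-nowhere dense set.
\end{proof}

\begin{definition}[Shelah]
$\Dl_\kappa$ states that there are sets $P_\alpha\subseteq2^\alpha$ of size less than $\kappa$, for $\alpha<\kappa$, such that $\{\alpha<\kappa\mid x\restr\alpha\in P_\alpha\}$ is stationary for every $x\in2^\kappa$.\footnote{The principle is often stated for $\kappa^\kappa$, which is equivalent by coding. See \cite{ms2} for references. It is called $\diamondsuit^i_\kappa$ in \cite{ss}.}
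\end{definition}

In \cite{hksw}, $\kappa$ is called \emph{simple} if it is inaccessible or $\diamondsuit_\kappa$ holds. Clearly, simplicity implies $\Dl_\kappa$, and $\Dl_\kappa$ implies $\kappa^{<\kappa}=\kappa$. By a theorem of Kunen (see \cite{kunen}), $\diamondsuit_\kappa$ follows from the existence of a sequence as above with $|P_\alpha|\le|\alpha|$ for all large $\alpha$. Hence $\Dl_\kappa$ is equivalent to $\diamondsuit_\kappa$ if $\kappa$ is a successor cardinal.

\section{An overview}

By \cite[Theorems 6.4 and 7.1]{hksw}, if $\kappa$ is simple, then $\VV_\kappa$ satisfies Axiom $A^*$, and Edinburgh meager sets are Edinburgh nowhere dense. Our main result replaces this implication by a dichotomy.

\begin{maintheorem}\label{thm:A}
Let $\II\supseteq\NS_\kappa$ be an ideal and let $\PP=\PP_\II$, or let $\II=\NS_\kappa$ and $\PP=\VV_\kappa$. The following are equivalent:
\begin{enumerate}
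\item $\II$ is normal and $\Dl_\kappa$ holds.
\item $\PP$ satisfies Axiom $A^*$.
\item $\PP$ satisfies Axiom $A$.
\item $\PP$ preserves $\kappa^+$.
\item Every $\II$-meager set is $\II$-nowhere dense.
\end{enumerate}
If these statements fail, then $\PP$ is forcing equivalent to $\Col(\kappa,2^\kappa)$.
\end{maintheorem}

Thus, for a successor cardinal $\kappa$, the forcing $\VV_\kappa$ preserves $\kappa^+$ if and only if $\diamondsuit_\kappa$ holds. Since CH is consistent with the failure of $\diamondsuit$ (Jensen, see \cite{dj}), statement (5) can fail for $\NS_{\omega_1}$ even under CH. This answers \cite[Question~5]{hksw}.

For the topological statement (5), we need no restriction on the ideal.

\begin{maintheorem}\label{thm:B}
The following are equivalent for every ideal $\II$:
\begin{enumerate}
\item Every $\II$-meager set is $\II$-nowhere dense.
\item $\II$ is a P-ideal, and every comeager set contains an $\II$-cone.
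\item Whenever $f\in\PP_\II$, $\beta<\kappa$, and $D_i\subseteq\PP_\II$ is dense below $f$ for $i<\kappa$, there are $g\le f$ with $g\restr\beta=f\restr\beta$, and sets $E_i\subseteq D_i$ of size at most $\kappa$, such that $[g]\subseteq\bigcup_{h\in E_i}[h]$ for all $i<\kappa$.
\end{enumerate}
Such an ideal exists if and only if $\Dl_\kappa$ holds. If $\kappa$ is inaccessible, then these ideals are exactly the nonmeager P-ideals.
\end{maintheorem}

The two theorems answer \cite[Question~6]{hksw}, which asks for ideals other than $\NS_\kappa$ that yield Axiom $A^*$, or at least statement (1) of Theorem~\ref{thm:B}. Under $\Dl_\kappa$, every normal ideal has both properties, for instance the restriction of $\NS_\kappa$ to any stationary set. Otherwise, no ideal has either of them.

\medskip

Preservation of $\kappa^+$ under $\diamondsuit_\kappa$ goes back to Baumgartner \cite[Theorem~6.7]{baumgartner} for $\kappa$-Silver forcing, and to Kanamori \cite{kanamori} for $\kappa$-Sacks forcing. Mildenberger and Shelah \cite{ms1} showed that $\Dl_\kappa$ suffices in Kanamori's theorem, and that $\kappa$-Sacks forcing collapses $\kappa^+$ if $\kappa^{<\kappa}>\kappa$. Fusion for $\PP_\II$, and the role of normality in the preservation of $\kappa^+$, are studied by Andersen and Groszek \cite{ag} and by Honz\'{\i}k and Verner \cite{hv}. The sufficiency of $\Dl_\kappa$ for $\VV_\kappa$ is therefore to be expected. The main new point of Theorem~\ref{thm:A} is its necessity.

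\begin{remark}
Mildenberger and Shelah \cite{ms2} show that several higher tree forcings add a diamond sequence. Corollary~1.5 of that preprint (version of April 2025) states that iterations of $\kappa$-Sacks forcing preserve $\kappa^+$ whenever $\kappa^{<\kappa}=\kappa$, and the text following it asserts the same for $\kappa$-Silver forcing. Theorem~\ref{thm:collapse} below refutes the assertion about Silver forcing: under CH and $\neg\diamondsuit$, a single step collapses $\omega_2$. There is no conflict with the results on adding diamond, as $\Col(\kappa,2^\kappa)$ forces $\diamondsuit_\kappa$. Our argument uses the uniformity of Silver trees, and says nothing about Sacks forcing.
\end{remark}

Section~\ref{sec:coding} contains two combinatorial lemmas, and in Section~\ref{sec:collapse} we use them to collapse $2^\kappa$.

In Section~\ref{sec:cones}, we show that $\Dl_\kappa$ is also the exact hypothesis for \cite[Theorem~7.2 and Corollary~7.3]{hksw}, and that for every $\II\ne\bd_\kappa$, some $\II$-nowhere dense set is not meager. This answers \cite[Questions 7 and 9]{hksw}.

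Section~\ref{sec:meager} contains the proof of Theorem~\ref{thm:B}. In Section~\ref{sec:axioma}, we construct fusion orders for arbitrary normal ideals and complete the proof of Theorem~\ref{thm:A}.

\section{Coding, and the failure of guessing}\label{sec:coding}

The first lemma allows us to store information in a sequence by changing it on a set that is unknown to the reader of this information. It is a Bernstein-type construction. Colourings of this kind are applied to higher tree forcings in \cite{ms2}.

\begin{lemma}\label{lem:coding}
Let $\mu$ be an infinite cardinal, let $\delta$ be an ordinal and let $R$ be a nonempty set, with $|\delta|,|R|\le2^\mu$. Let $K\subseteq\mathcal P(\delta)$ be nonempty and closed under subsets and finite unions. Then there is $F\colon2^\delta\to R$ such that for all $s\in2^\delta$:
\begin{enumerate}
\item[(a)] $F(s+u)=F(s)$ for all $u\in K$.
\item[(b)] If $b\subseteq\delta$ has size $\mu$ and no subset of $b$ of size $\mu$ is in $K$, then for every $r\in R$ there is $u\subseteq b$ with $F(s+u)=r$.
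\end{enumerate}
\end{lemma}
\begin{proof}
View $2^\delta$ as a vector space over the field with two elements. Then $K$ is a subspace. Let $\pi\colon2^\delta\to2^\delta/K$ be the quotient map, and let
\[W=\{\pi(u)\mid u\subseteq\delta,\ |u|\le\mu\}.\]
This is a subspace of size at most $2^\mu$. Let $p\colon2^\delta\to W$ be the composition of $\pi$ with a linear projection onto $W$.

For $b$ as in (b), the set $W_b=\{\pi(u)\mid u\subseteq b\}$ has size $2^\mu$: if we split $b$ into $\mu$-many pieces of size $\mu$, then distinct unions of pieces have distinct images. There are at most $2^\mu$ triples $(w,b,r)$ with $w\in W$, $r\in R$ and $b$ as in (b). We may thus recursively choose pairwise distinct elements $v_{w,b,r}\in w+W_b$. Take $c\colon W\to R$ with $c(v_{w,b,r})=r$ for all triples, and let $F=c\circ p$. Then (a) holds since $p$ vanishes on $K$, and (b) holds since $p(s+u)=p(s)+\pi(u)$ for $u\subseteq b$.
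\end{proof}

The second lemma is a form of Devlin's observation \cite{devlin} that stationarity is inessential in the definition of diamond. See \cite[Section~5.4]{ss} for related variants of $\Dl_\kappa$.

\begin{lemma}\label{lem:escape}
Assume that $\Dl_\kappa$ fails. Let $P_\alpha\subseteq2^\alpha$ have size less than $\kappa$ for all $\alpha<\kappa$, and let $w\in2^\kappa$. Then there is $a\in2^\kappa$ such that $a(3\cdot\xi)=w(\xi)$ for all $\xi<\kappa$, and $a\restr\alpha\notin P_\alpha$ for all sufficiently large $\alpha<\kappa$.
\end{lemma}
\begin{proof}
Since $\kappa$ is not inaccessible, there is an infinite cardinal $\mu<\kappa$ with $2^\mu\ge\kappa$. For limit ordinals $\delta<\kappa$, let
\[Q_\delta=\{\langle s(3\cdot\xi+1)\mid\xi<\delta\rangle\mid s\in P_\alpha,\ \delta\le\alpha<\delta+\mu\}.\]
Then $|Q_\delta|<\kappa$. As $\Dl_\kappa$ fails, there are $c\in2^\kappa$ and a club $C$ of limit ordinals with $c\restr\delta\notin Q_\delta$ for all $\delta\in C$. Write $\delta'$ for the successor of $\delta$ in $C$. We may assume that $\delta+\mu<\delta'$. For $\delta\in C$, choose $e_\delta\in2^\mu$ different from each of the fewer than $\kappa$ sequences
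\[\langle s(\delta+3\cdot\xi+2)\mid\xi<\mu\rangle,\quad\text{where }s\in P_\alpha\text{ and }\delta+\mu\le\alpha<\delta'.\]
Take $a$ with $a(3\cdot\xi)=w(\xi)$ and $a(3\cdot\xi+1)=c(\xi)$ for $\xi<\kappa$, and with $a(\delta+3\cdot\xi+2)=e_\delta(\xi)$ for $\delta\in C$ and $\xi<\mu$.

Every $\alpha\ge\min(C)$ lies in an interval $[\delta,\delta')$ with $\delta\in C$. If $\alpha<\delta+\mu$, then $a\restr\alpha\notin P_\alpha$ by the choice of $c$. Otherwise, this holds by the choice of $e_\delta$.
\end{proof}

\section{On $\kappa$-Silver forcing without diamond}\label{sec:collapse}

We want to extend a given condition $f$ so that a prescribed $a\in2^\kappa$ can be read off the generic function. The difficulty is that the reading procedure must not depend on $f$, so it does not know where the information is stored. We solve this by marking the place of the bit $a(i)$ with the sequence $a\restr i$. The condition $f$ can produce fewer than $\kappa$ false marks at each step, and by Lemma~\ref{lem:escape}, we can avoid them.

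\begin{theorem}\label{thm:collapse}
If $\Dl_\kappa$ fails and $\II\supseteq\NS_\kappa$, then $\PP_\II$ forces that $(2^\kappa)^V$ has size $\kappa$.
\end{theorem}
\begin{proof}
Fix an infinite cardinal $\mu<\kappa$ with $2^\mu\ge\kappa$, and let $\mu_i=\max(\mu,|i|)$ for $i<\kappa$. For each $i<\kappa$ and each limit $\gamma<\kappa$, apply Lemma~\ref{lem:coding} to $\mu_i$, $\gamma$, the set $R=2^{i+1}$ of binary sequences of length $i+1$, and
\[K_{i,\gamma}=\{u\subseteq\gamma\mid\exists\beta<\gamma\ \ |u\setminus\beta|<\mu_i\}.\]
We obtain maps $F_i$, defined on all $s\in2^{<\kappa}$ of limit length and with values in $2^{i+1}$, such that for $s$ of length $\gamma$:
\begin{enumerate}
\item[(a)] $F_i(s+u)=F_i(s)$ for all $u\in K_{i,\gamma}$.
\item[(b)] If $b\subseteq\gamma$ is cofinal of order type $\mu_i$, then $\{F_i(s+u)\mid u\subseteq b\}=2^{i+1}$.
\end{enumerate}

Let $x\colon\kappa\to2$ be the generic function. Its proper initial segments are in $V$. For $j<\kappa$ and limit $\gamma<\kappa$, we attempt to define, in $V[x]$, ordinals $\gamma_i<\kappa$ and sequences $t_i\in2^i$ for $j<i<\kappa$:
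\begin{itemize}
\item Let $\gamma_{j+1}=\gamma$ and $t_{j+1}=F_j(x\restr\gamma)$.
\item For $i>j$, let $\gamma_{i+1}$ be the least limit ordinal $\eta\in(\gamma_i,\kappa)$ with $t_i\subseteq F_i(x\restr\eta)$, if there is one, and let $t_{i+1}=F_i(x\restr\gamma_{i+1})$.
\item At limit stages, take suprema and unions.
\end{itemize}
If the recursion does not stop, let $d_{j,\gamma}=\bigcup_it_i\in2^\kappa$. There are only $\kappa$-many pairs $(j,\gamma)$. By density, it therefore suffices to prove the following in $V$.

\begin{claim*}
For all $f\in\PP_\II$ and $w\in2^\kappa$, there are $g\le f$, $j$ and $\gamma$ such that $g$ forces that $d_{j,\gamma}$ is defined and that $d_{j,\gamma}(3\cdot\xi)=w(\xi)$ for all $\xi<\kappa$.
\end{claim*}

Fix $x_0\in[f]$. Define a continuous increasing sequence $\langle\delta_i\mid i<\kappa\rangle$ with $\delta_0=0$ by letting $b_i$ consist of the first $\mu_i$ elements of $Y_f\setminus(\delta_i+1)$, and $\delta_{i+1}=\sup b_i$. Let $C=\{\delta_i\mid i<\kappa\}$, and let
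\[P_i=\{F_i(x_0\restr\eta)\restr i\mid\delta_i<\eta<\delta_{i+1},\ \eta\text{ a limit ordinal}\}.\]
Each $P_i\subseteq2^i$ has size less than $\kappa$. By Lemma~\ref{lem:escape}, there are $a\in2^\kappa$ and $j<\kappa$ such that $a(3\cdot\xi)=w(\xi)$ for all $\xi$, and $a\restr i\notin P_i$ for all $i>j$. By (b), there are $u_i\subseteq b_i$ with
\[F_i((x_0+u_i)\restr\delta_{i+1})=a\restr(i+1).\]
Let $g$ be the restriction of $x_0+\bigcup_{i<\kappa}u_i$ to $\dom(f)\cup(\kappa\setminus C)$. Then $g\in\PP_\II$ since $\II\supseteq\NS_\kappa$, and $g\le f$ since each $u_i\subseteq Y_f$.

Suppose that the generic function $x$ extends $g$, and let $i<\kappa$. Then $x$ agrees with $x_0+u_i$ on the open interval $(\delta_i,\delta_{i+1})$. By (a), it follows that
\begin{equation}\label{eq:true}
F_i(x\restr\delta_{i+1})=a\restr(i+1).
\end{equation}
If $\eta\in(\delta_i,\delta_{i+1})$ is a limit ordinal, then $x\restr\eta$ and $x_0\restr\eta$ differ only within the set $(\delta_i+1)\cup(b_i\cap\eta)$. This set is in $K_{i,\eta}$, because $|b_i\cap\eta|<\mu_i$. So (a) yields $F_i(x\restr\eta)\restr i=F_i(x_0\restr\eta)\restr i\in P_i$. Hence,
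\begin{equation}\label{eq:false}
a\restr i\not\subseteq F_i(x\restr\eta)\quad\text{for all }i>j\text{ and all limit }\eta\in(\delta_i,\delta_{i+1}).
\end{equation}
Now run the recursion for $j$ and $\gamma=\delta_{j+1}$. By induction, \eqref{eq:true} and \eqref{eq:false} show that $\gamma_i=\delta_i$ and $t_i=a\restr i$ for all $i>j$. Thus $d_{j,\gamma}=a$, which proves the claim and the theorem.
\end{proof}

The second obstruction is familiar from the countable case \cite{grigorieff,repicky}; compare also \cite{hv}.

\begin{proposition}\label{prop:nonP}
If $\II$ is not a P-ideal, then $\PP_\II$ forces that $(2^\kappa)^V$ has size $\kappa$, and there is an $\II$-dense $\II$-meager set.
\end{proposition}
\begin{proof}
Let $\langle A_i\mid i<\kappa\rangle$ witness that $\II$ is not a P-ideal. Let $F\colon2^\kappa\to2^\kappa$ be given by Lemma~\ref{lem:coding} for $\mu=\delta=\kappa$ and $K=\{\emptyset\}$. Given $f\in\PP_\II$, fix $x_0\in[f]$ and $i$ such that $A_i\cap Y_f$ is unbounded. For every $w\in2^\kappa$, there is $u\subseteq A_i\cap Y_f$ with $F((x_0+u)\cap A_i)=w$. The extension $(x_0+u)\restr(\dom(f)\cup A_i)$ of $f$ forces that the generic function $x$ satisfies $F(x\cap A_i)=w$. So $i\mapsto F(x\cap A_i)$ is forced to map onto $(2^\kappa)^V$.

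The sets $N_i=\{y\in2^\kappa\mid F(y\cap A_i)=y\setminus A_i\}$ are $\II$-nowhere dense, for $y\mapsto y\restr A_i$ is injective on $N_i$. Taking $w=x_0\setminus A_i$ above gives $x_0+u\in[f]\cap N_i$. Hence $\bigcup_{i<\kappa}N_i$ is $\II$-dense.
\end{proof}

\section{Cones in comeager sets}\label{sec:cones}

\begin{definition}
An ideal $\II$ has the \emph{cone property} if every comeager subset of $2^\kappa$ contains an $\II$-cone.
\end{definition}

Below, $\varphi$ always denotes a map from $2^{<\kappa}$ to $\kappa$ such that $\varphi(s)$ exceeds the length of $s$. The set
\[G_\varphi=\{y\subseteq\kappa\mid y\cap[\beta,\varphi(y\restr\beta))=\emptyset\text{ for unboundedly many }\beta<\kappa\}\]
is comeager, and it shrinks when $\varphi$ is increased. If $\kappa$ is inaccessible, we can increase $\varphi$ so that $\varphi(s)$ depends only on the length of $s$. The next lemma is a variant of the usual description of comeager sets of reals by interval partitions.

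\begin{lemma}\label{lem:normalform}
If $\kappa^{<\kappa}=\kappa$, then every comeager set contains a translate of some $G_\varphi$. In this case, $\II$ has the cone property if and only if every $G_\varphi$ contains an $\II$-cone.
\end{lemma}
\begin{proof}
Any comeager set contains the intersection of a decreasing sequence $\langle O_\beta\mid\beta<\kappa\rangle$ of open dense sets. There are only $\kappa$-many bounded subsets of $\kappa$, so by the Baire category theorem there is $z$ with $z+u\in\bigcap_\beta O_\beta$ for all bounded $u$. For $s\in2^\beta$, viewed as a bounded subset of $\kappa$, choose $\varphi(s)>\beta$ with $[(z+s)\restr\varphi(s)]\subseteq O_\beta$. If $y\cap[\beta,\varphi(y\restr\beta))=\emptyset$, then $z+y\in O_\beta$. Hence $z+G_\varphi\subseteq\bigcap_\beta O_\beta$.
\end{proof}

\begin{observation}\label{obs:inaccessible}
If $\kappa$ is inaccessible, then $\II$ has the cone property if and only if $\II$ is not meager.
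\end{observation}
\begin{proof}
Every $\II$-cone meets $\II$, so a meager ideal does not have the cone property. If $\II$ is not meager, then neither is its translate $\II^*$. Given $\varphi$ that depends only on lengths, pick $Y\in\II^*\cap G_\varphi$. Then $\mathcal P(Y)\subseteq G_\varphi$.
\end{proof}

For simple $\kappa$, the first part of the following is \cite[Theorem~7.2]{hksw}, which builds on \cite{fkk}.

\begin{theorem}\label{thm:cones}\
\begin{enumerate}
\item If $\Dl_\kappa$ holds, then every $\II\supseteq\NS_\kappa$ has the cone property.
\item If $\Dl_\kappa$ fails, then there is a comeager set that contains no $\II$-cone for any ideal $\II$, and that is $\II$-nowhere dense for every $\II\supseteq\NS_\kappa$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $\langle P_\delta\mid\delta<\kappa\rangle$ witness $\Dl_\kappa$. Given $\varphi$, choose a club $C$ such that $\varphi(s^\smallfrown n)\le\min(C\setminus(\delta+1))$ for all $\delta\in C$, $s\in P_\delta$ and $n<2$. Let $y\subseteq C$. For unboundedly many $\delta\in C$ we have $y\restr\delta\in P_\delta$, and then $y$ is disjoint from $[\delta+1,\varphi(y\restr(\delta+1)))$. Thus $\mathcal P(C)\subseteq G_\varphi$, and Lemma~\ref{lem:normalform} applies.

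(2) Consider the comeager set
\[S=\{x\in2^\kappa\mid\text{for unboundedly many }\beta<\kappa,\ \forall\xi<\beta\ \ x(\beta+\xi)=x(\xi)\}.\]
Let $\II$ be any ideal, $f\in\PP_\II$ and $x_0\in[f]$. Choose a club $C=\{\delta_i\mid i<\kappa\}$ of additively indecomposable ordinals, enumerated increasingly, and ordinals $\eta_i\in Y_f\cap(\delta_i,\delta_{i+1})$. Let $T$ be the set of all $x\in2^\kappa$ that agree with $x_0$ outside of $C\cup\{\eta_i\mid i<\kappa\}$, and let
\[P_i=\{\langle x(\beta+\eta_j)\mid j<i\rangle\mid x\in T,\ \delta_i\le\beta<\delta_{i+1}\}.\]
The ordinals $\beta+\eta_j$ that occur here lie in $[\delta_i,\delta_{i+1})$, and the elements of $T$ have only four restrictions to this interval. So $|P_i|<\kappa$. By Lemma~\ref{lem:escape}, there is $a\in2^\kappa$ with $a\restr i\notin P_i$ for all large $i$.

Let $T'=\{x\in T\mid\forall j<\kappa\ \ x(\eta_j)=a(j)\}$. If $x\in T'$, $\beta\in[\delta_i,\delta_{i+1})$ and $x(\beta+\xi)=x(\xi)$ for all $\xi<\beta$, then $a\restr i=\langle x(\beta+\eta_j)\mid j<i\rangle\in P_i$. Hence $T'\cap S=\emptyset$. Let $x_1\in T'$ agree with $x_0$ on $C$. Then $x_1\in[f]\setminus S$. If $\II\supseteq\NS_\kappa$, then $g=x_1\restr(\dom(f)\cup(\kappa\setminus C))$ is a condition below $f$ with $[g]\subseteq T'$, so that $[g]\cap S=\emptyset$.
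\end{proof}

\begin{corollary}
Let $\II\supseteq\NS_\kappa$. Then $\Dl_\kappa$ holds if and only if every $\II$-meager set with the Baire property is meager.
\end{corollary}
\begin{proof}
If $\Dl_\kappa$ fails, then Theorem~\ref{thm:cones}(2) provides a counterexample. Assume that it holds, and let $X$ be nonmeager with the Baire property. Then $X$ is comeager in $[s]$ for some $\beta<\kappa$ and $s\in2^\beta$. So $\bigcup_{u\subseteq\beta}(u+X)$ is comeager, and contains an $\II$-cone. It is a union of at most $\kappa$ translates of $X$, and therefore $X$ is not $\II$-meager.
\end{proof}

Without the Baire property, there is always a counterexample. In \cite[Section~9]{hksw}, such sets are obtained for tall ideals from assumptions on cardinal invariants.

\begin{proposition}
For every $\II\ne\bd_\kappa$, some $\II$-nowhere dense set is not meager.
\end{proposition}
\begin{proof}
Fix an unbounded $A\in\II$.

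\textbf{Case 1: $2^{<\kappa}=\kappa$.} Let $G=\bigcap_{i<\kappa}O_i$, with each $O_i$ open dense. Then $\{x\restr A\mid x\in G\}$ has size $2^\kappa$. To see this, build $s_t\in2^{<\kappa}$ for $t\in2^{<\kappa}$, taking unions at limits, so that for $t$ of length $i$, the sequences $s_{t^\smallfrown0}$ and $s_{t^\smallfrown1}$ extend $s_t$, disagree at a point of $A$, and have their cones inside $O_i$. There are only $2^\kappa$ sets $G$ of this form. We may thus recursively pick a point from each, so that the chosen points have distinct restrictions to $A$. They form a set as required.

\textbf{Case 2: $2^{<\kappa}>\kappa$.} Let $e\colon\kappa\to A$ be the increasing enumeration. The set
\[X=\{x\in2^\kappa\mid\forall\beta<\kappa\ \exists\gamma<\kappa\ \forall\xi<\beta\ \ x(e(\gamma+\xi))=x(\xi)\}\]
is comeager. Given $f\in\PP_\II$ with $A\subseteq\dom(f)$, choose $\beta<\kappa$ with $2^{|Y_f\cap\beta|}>\kappa$. The elements of $X\cap[f]$ have at most $\kappa$ restrictions to $\beta$, since these are determined by $f$ and a witness $\gamma$. So some $s\in2^\beta$ is compatible with $f$ and satisfies $[f\cup s]\cap X=\emptyset$. Hence $X$ is $\II$-nowhere dense.
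\end{proof}

\section{Meager and nowhere dense sets in ideal topologies}\label{sec:meager}

In this section, we prove Theorem~\ref{thm:B}. The positive direction needs no fusion.

\begin{lemma}\label{lem:cover}
A P-ideal with the cone property satisfies statement (3) of Theorem~\ref{thm:B}.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:cones}(2), $\Dl_\kappa$ holds, and so $\kappa^{<\kappa}=\kappa$. Let $f$, $\beta$ and $\langle D_i\mid i<\kappa\rangle$ be given. The sets $U_i=(2^\kappa\setminus[f])\cup\bigcup_{h\in D_i}[h]$ are $\II$-open and $\II$-dense. By the Baire category theorem for the $\II$-topology, there is $z\in[f]$ with $z+u\in U_i$ for all $i<\kappa$ and all bounded $u$. For each $i$ and each bounded $u\subseteq Y_f$, we may thus choose $h_{i,u}\in D_i$ with $z+u\in[h_{i,u}]$. Let $E_i=\{h_{i,u}\mid u\subseteq Y_f\text{ bounded}\}$.

Since $\II$ is a P-ideal, there is $A\in\II$ with $\dom(f)\cup\beta\subseteq A$ such that all the sets $\dom(h_{i,u})\setminus A$ are bounded. For $i<\kappa$ and $v\subseteq Y_f\cap\beta$, let
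\[O_{i,v}=\{y\in2^\kappa\mid\exists h\in E_i\ \ z+v+(y\setminus A)\in[h]\}.\]
This set is open in the bounded topology, because for fixed $h$, the requirement depends only on $y\restr(\dom(h)\setminus A)$. It is dense, because it contains every bounded $y$, as witnessed by $h_{i,v\cup(y\setminus A)}$.

By the cone property, there is $k\in\PP_\II$ with $[k]\subseteq O_{i,v}$ for all $i$ and $v$. Membership in these sets does not depend on $y\restr A$, so we may assume that $\dom(k)\cap A=\emptyset$. Let
\[g=(z+k^{-1}[\{1\}])\restr(\dom(f)\cup(A\setminus\beta)\cup\dom(k)).\]
Then $g\le f$ and $g\restr\beta=f\restr\beta$. Given $x\in[g]$, let $y=x+z$ and $v=y\cap\beta$. Then $y\in[k]$, $v\subseteq Y_f\cap\beta$ and $y\cap A=v$. Hence $x=z+v+(y\setminus A)$ lies in $\bigcup_{h\in E_i}[h]$ for every $i<\kappa$.
\end{proof}

\begin{lemma}\label{lem:arithmetic}
If every $\II$-meager set is $\II$-nowhere dense, then $\kappa^{<\kappa}=\kappa$.
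\end{lemma}
\begin{proof}
Otherwise, there is a cardinal $\mu<\kappa$ with $2^\mu>\kappa$. For each limit $\gamma<\kappa$, apply Lemma~\ref{lem:coding} to $\mu$, $\gamma$, $R=\kappa^+$ and the family $K$ of bounded subsets of $\gamma$. Let $F$ be the union of the resulting maps. For limit $\delta<\kappa$, let
\[N_\delta=\{x\in2^\kappa\mid F(x\restr\gamma)\ne F(x\restr\delta)\text{ for all limit }\gamma\in(\delta,\kappa)\}.\]
Let $f\in\PP_\II$, $x_0\in[f]$ and a limit $\delta<\kappa$ be given. Let $b$ consist of the first $\mu$ elements of $Y_f\setminus\delta$, and let $\gamma=\sup b$.

First choose $u\subseteq b$ with $F((x_0+u)\restr\gamma)=F(x_0\restr\delta)$. Then the cone of $f\cup((x_0+u)\restr\gamma)$ is disjoint from $N_\delta$. This shows that $N_\delta$ is $\II$-nowhere dense.

Next choose $u\subseteq b$ so that $F((x_0+u)\restr\gamma)$ differs from $F(x_0\restr\eta)$ for all limit $\eta<\kappa$. For limit $\eta>\gamma$, we have $F((x_0+u)\restr\eta)=F(x_0\restr\eta)$, and so $x_0+u\in[f]\cap N_\gamma$. Thus the $\II$-meager set $\bigcup_\delta N_\delta$ is $\II$-dense, a contradiction.
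\end{proof}

\begin{lemma}\label{lem:necessity}
If every $\II$-meager set is $\II$-nowhere dense, then $\II$ has the cone property.
\end{lemma}
\begin{proof}
Suppose not. By Lemmas~\ref{lem:arithmetic} and~\ref{lem:normalform}, $\kappa^{<\kappa}=\kappa$ and some $G_\varphi$ contains no $\II$-cone. If $\kappa$ is inaccessible, we take $\varphi$ to depend only on lengths. The complement of $G_\varphi$ is $\II$-dense, and it is the increasing union of the closed sets
\[T_\gamma=\{y\subseteq\kappa\mid\forall\beta\in[\gamma,\kappa)\ \ y\cap[\beta,\varphi(y\restr\beta))\ne\emptyset\},\qquad\gamma<\kappa.\]

\begin{claim*}
For all $Y\in\II^*$ and $\mu<\kappa$, there are $\gamma<\kappa$ and pairwise disjoint sets $A_j\subseteq Y$, for $j<\mu$, that belong to $T_\gamma$.
\end{claim*}
\begin{proof}
The set $\mathcal P(Y)\cap\bigcup_\gamma T_\gamma$ is $\II$-dense in the $\II$-cone $\mathcal P(Y)$. By our assumption, it is not $\II$-meager. So one of the $\II$-closed sets $\mathcal P(Y)\cap T_\gamma$ contains an $\II$-cone $[k]$, and with it the element $k^{-1}[\{1\}]$ of $\II$. Since $\II$ is ${<}\kappa$-complete, we can repeat this to obtain $A_j\in\II\cap\bigcup_\gamma T_\gamma$ with $A_j\subseteq Y\setminus\bigcup_{l<j}A_l$, for all $j<\mu$. By the regularity of $\kappa$, a single $\gamma$ works for all $j$.
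\end{proof}

Singletons are linearly independent in $2^\kappa$, so there is a linear map $\pty\colon2^\kappa\to2$ with value $1$ on every singleton. We now construct an $\II$-dense $\II$-meager set, which gives a contradiction.

\medskip

\textbf{Case 1: $\kappa$ is inaccessible.} Let $\langle\gamma_i\mid i<\kappa\rangle$ be continuous, where $\gamma_{i+1}$ is the value of $\varphi$ on sequences of length $\gamma_i$. For $l<\kappa$, let
\[X_l=\{x\mid\forall i\ge l\ \ \pty(x\cap\gamma_{i+1})=0\}.\]
This set is closed, and no two of its elements differ at exactly one point. So it is $\II$-nowhere dense. Given $f\in\PP_\II$, the claim for $\mu=1$ shows that $Y_f$ meets $[\gamma_i,\gamma_{i+1})$ for all $i$ from some $l$ on. Adjusting one bit in each of these intervals, we recursively obtain an element of $[f]\cap X_l$. Thus $\bigcup_lX_l$ is $\II$-dense.

\medskip

\textbf{Case 2: $2^\mu=\kappa$ for some cardinal $\mu<\kappa$.} For $\delta<\kappa$, let $R_\delta=(2^\delta)^\mu$, a set of size at most $\kappa$. Let $F_\delta\colon2^\delta\to R_\delta$ be given by Lemma~\ref{lem:coding}, with $K$ the family of finite subsets of $\delta$.

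For $\gamma<\kappa$, $t\in R_\gamma$ and $x\in2^\kappa$, consider the following recursion. Let $\gamma_0=\gamma$ and $t_0=t$. Given $t_i\in R_{\gamma_i}$, let
\[\gamma_{i+1}=\sup_{j<\mu}\varphi(t_i(j))\quad\text{and}\quad t_{i+1}=F_{\gamma_{i+1}}(x\restr\gamma_{i+1}).\]
Step $i$ \emph{succeeds} if $\pty(x\cap\gamma_{i+1})=0$ and $t_i(j)\subseteq t_{i+1}(j)$ for all $j<\mu$. Otherwise we stop. At limit stages, we take suprema and coordinatewise unions. Let $X_t$ be the set of $x$ for which all steps $i<\kappa$ succeed.

The set $X_t$ is closed, since a failure is witnessed by a proper initial segment of $x$. Suppose that $x\in X_t$, and that $x'$ differs from $x$ exactly at one point $\xi\ge\gamma$. In the recursion for $x$, take $i$ with $\gamma_i\le\xi<\gamma_{i+1}$. Both $t_i$ and $\gamma_{i+1}$ are determined by $x\restr\gamma_i$, so they are the same for $x'$. By parity, step $i$ fails for $x'$. Hence $X_t$ contains no $\II$-cone, and is $\II$-nowhere dense. There are only $\kappa$-many $t$, so it remains to show that the union of the $X_t$ is $\II$-dense.

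Given $f\in\PP_\II$, apply the claim to $Y_f$ and $\mu$ to obtain $\gamma$ and $\langle A_j\mid j<\mu\rangle$. Define a continuous sequence by $\gamma_0=\gamma$ and $\gamma_{i+1}=\sup_{j<\mu}\varphi(A_j\restr\gamma_i)$, and let $t_i=\langle A_j\restr\gamma_i\mid j<\mu\rangle$. Every $A_j$ meets $[\gamma_i,\gamma_{i+1})$, so there is $b_i\subseteq Y_f\cap[\gamma_i,\gamma_{i+1})$ of size $\mu$. Starting from any element of $[f]$, we recursively change its values on $b_i$ so that $F_{\gamma_{i+1}}(x\restr\gamma_{i+1})=t_{i+1}$. If necessary, we flip one more bit in $b_i$ to get $\pty(x\cap\gamma_{i+1})=0$, which does not affect the value of $F_{\gamma_{i+1}}$. The resulting $x$ lies in $[f]\cap X_{t_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Statement (1) implies (2) by Proposition~\ref{prop:nonP} and Lemma~\ref{lem:necessity}, and (2) implies (3) by Lemma~\ref{lem:cover}. To derive (1) from (3), let $N_i$ be $\II$-nowhere dense for $i<\kappa$, and let $D_i=\{h\mid[h]\cap N_i=\emptyset\}$. Then (3) yields, below any condition, some $g$ with $[g]\cap\bigcup_iN_i=\emptyset$. As $\NS_\kappa$ is a P-ideal, the final two statements follow from Theorem~\ref{thm:cones} and Observation~\ref{obs:inaccessible}.
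\end{proof}

\section{On normal ideals and Axiom $A^*$}\label{sec:axioma}

For $\VV_\kappa$, the fusion property (A2) rests on the sets $Y_f$ being closed. For other normal ideals, a condition may have to fix values at limit points of $Y_f$. Since the sequences in (A2) need not be continuous, we must then prevent $\xi$ from entering the domain at stage $\xi$. We do so by making each condition record a label below $\xi$ for every such limit point $\xi$.

\begin{theorem}\label{thm:axioma}
If $\Dl_\kappa$ holds, then $\VV_\kappa$ satisfies Axiom $A^*$, and so does $\PP_\II$ for every normal ideal $\II$.
\end{theorem}
\begin{proof}
Normal ideals include $\NS_\kappa$. By Observation~\ref{obs:normal} and Theorem~\ref{thm:cones}, they satisfy statement (3) of Theorem~\ref{thm:B}.

For $\VV_\kappa$, we use the standard orders: $g\le_\alpha f$ if $g\le f$ and $Y_g$ and $Y_f$ have the same first $\alpha$ elements. Then (A1) is clear, and (A2) is witnessed by the union of the sequence. For (A3), take a successor ordinal $\beta$ above the first $\alpha$ elements of $Y_f$. Theorem~\ref{thm:B}(3) gives $h\le f$ in $\PP_{\NS_\kappa}$ with $h\restr\beta=f\restr\beta$, such that $[h]$ is covered by the cones of at most $\kappa$ elements of $D$. Pick a club $C\subseteq Y_h$, and extend $h$ to $g$ with $Y_g=(Y_f\cap\beta)\cup C$. Then $g\in\VV_\kappa$ and $g\le_\alpha f$, as required.

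\medskip

Now let $\II$ be normal. For $\omega\le\xi<\eta<\kappa$, let $F_{\xi,\eta}\colon2^\eta\to\xi$ be given by Lemma~\ref{lem:coding} for $\mu=|\eta|$ and $K=\{\emptyset\}$. Let $f$ be any partial function from $\kappa$ to $2$ with $Y_f$ unbounded. Let $L_f$ be the set of $\xi\in\dom(f)$ with $\sup(Y_f\cap\xi)=\xi>0$. For $\xi\in L_f$, define the \emph{label}
\[r_f(\xi)=F_{\xi,\eta}(f^{-1}[\{1\}]\cap[\xi,\eta))<\xi,\quad\text{where }\eta=\min(Y_f\setminus\xi).\]
Note that $g\supseteq f$ implies $L_g\cap\dom(f)\subseteq L_f$.

Let ${\le_0}={\le}$. For $\alpha>0$, let $g\le_\alpha f$ if $g\le f$, the sets $Y_g$ and $Y_f$ have the same first $\alpha$ elements, and for all $\xi\in L_g$,
\[r_g(\xi)=r_f(\xi)\ \text{ if }\xi\in\dom(f),\qquad r_g(\xi)\ge\alpha\ \text{ if }\xi\notin\dom(f).\]
These relations are partial orders, and they satisfy (A1).

\begin{claim*}
Let $h\in\PP_\II$ and $\alpha\le\beta<\kappa$, where $\beta$ is an element or a limit point of $Y_h$. Let $\rho$ be a regressive function on $L_h$ that agrees with $r_h$ below $\beta$. Then there is $g\le h$ with $g\restr(\beta+1)=h\restr(\beta+1)$, such that for all $\xi\in L_g$, we have $r_g(\xi)=\rho(\xi)$ if $\xi\in\dom(h)$, and $r_g(\xi)=\alpha$ otherwise.
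\end{claim*}
\begin{proof}
Let $C$ be the club of additively indecomposable $\eta>\beta$ for which $Y_h\cap\eta$ has order type $\eta$. Let $Y=Y_h\cap((\beta+1)\cup C)\in\II^*$. We will define $g\supseteq h$ with $Y_g=Y$, which already determines $L_g$.

If $\xi\in L_g\cap\beta$, then $\min(Y_h\setminus\xi)\le\beta$, so that $r_g(\xi)=r_h(\xi)=\rho(\xi)$ holds automatically. If $\xi\in L_g\setminus\beta$, then $\eta=\min(Y\setminus\xi)$ is in $C$, and so $Y_h\cap[\xi,\eta)$ has size $|\eta|$. We can therefore extend $h$ to $[\xi,\eta)$ so as to obtain any label below $\xi$. The required label is below $\xi$, because $\xi\notin\dom(h)$ implies $\xi>\beta\ge\alpha$. These intervals $[\xi,\eta)$ are pairwise disjoint and disjoint from $Y$, so we can treat all of them at once. On the rest of $Y_h\setminus Y$, let $g$ have value $0$.
\end{proof}

\emph{Verification of (A3).} We may assume that $\alpha>0$. Take $\beta\in Y_f$ above the first $\alpha$ elements of $Y_f$, so that $\beta\ge\alpha$. By Theorem~\ref{thm:B}(3), there is $h\le f$ with $h\restr(\beta+1)=f\restr(\beta+1)$, such that $[h]$ is covered by the cones of at most $\kappa$ elements of $D$. For $\xi\in L_h$, let $\rho(\xi)=r_f(\xi)$ if $\xi\in\dom(f)$, and $\rho(\xi)=\alpha$ otherwise. In the latter case $\xi>\beta$. So $\rho$ is regressive and agrees with $r_h$ below $\beta$, and the claim yields $g\le h$ with $g\le_\alpha f$.

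\emph{Verification of (A2).} We may assume that $\lambda$ is a limit ordinal. Let $h=\bigcup_{\alpha<\lambda}f_\alpha$. For each $\alpha<\lambda$, the sets $Y_h$ and $Y_{f_\alpha}$ have the same first $\alpha$ elements. Thus $Y_h$ is unbounded if $\lambda=\kappa$, while $h\in\PP_\II$ if $\lambda<\kappa$. Let $\beta\ge\lambda$ be the supremum of the first $\lambda$ elements of $Y_h$.

Let $\xi\in L_h$. Then $\xi\in L_{f_\alpha}$ whenever $\xi\in\dom(f_\alpha)$, and $r_{f_\alpha}(\xi)$ has the same value $\rho(\xi)<\xi$ for all such $\alpha>0$. By the definition of the orders, for $0<\alpha<\lambda$ we have
\begin{equation}\label{eq:labels}
\rho(\xi)=r_{f_\alpha}(\xi)\ \text{ if }\xi\in\dom(f_\alpha),\qquad\rho(\xi)\ge\alpha\ \text{ if }\xi\notin\dom(f_\alpha).
\end{equation}
If $\xi<\beta$, then $\rho(\xi)=r_h(\xi)$, since for large $\alpha$, the functions $h$ and $f_\alpha$ coincide up to and including $\min(Y_h\setminus\xi)$.

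If $\lambda<\kappa$, apply the claim to $h$, $\beta$ and $\rho$, with $\lambda$ in place of $\alpha$. By \eqref{eq:labels}, the resulting $g$ satisfies $g\le_\alpha f_\alpha$ for all $\alpha<\lambda$.

If $\lambda=\kappa$, then $\rho=r_h$. By \eqref{eq:labels}, every $\xi\in L_h$ belongs to $\dom(f_{\rho(\xi)+1})$. Hence
\[L_h\subseteq\nabla_{\nu<\kappa}\dom(f_{\nu+1})\in\II.\]
The set $\dom(h)\setminus L_h$ is disjoint from the club of limit points of $Y_h$, so it is in $\II$ as well. Thus $h\in\PP_\II$, and $h\le_\alpha f_\alpha$ for all $\alpha<\kappa$ by \eqref{eq:labels}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Statement (1) implies (2) by Theorem~\ref{thm:axioma}, (2) implies (3) trivially, and (3) implies (4) by Observation~\ref{obs:fusion}. If (1) fails, then $\PP$ collapses $2^\kappa$ to $\kappa$, by Theorem~\ref{thm:collapse} or by Observation~\ref{obs:normal} and Proposition~\ref{prop:nonP}. So (4) implies (1). Statements (1) and (5) are equivalent by Theorem~\ref{thm:B}, Theorem~\ref{thm:cones} and Observation~\ref{obs:normal}.

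For the last assertion, we use the following standard fact \cite[Theorem~14.1]{cummings}: a separative ${<}\kappa$-closed forcing of size $\lambda$ which adds a surjection from $\kappa$ onto $\lambda$, and in which every condition has $\lambda$ pairwise incompatible extensions, is equivalent to $\Col(\kappa,\lambda)$. The forcing $\PP_\II$ is separative and ${<}\kappa$-closed, and has size $2^\kappa$. Each $Y_f$ has an unbounded nonstationary subset, and the extensions of $f$ to this set form an antichain of size $2^\kappa$. So the fact applies with $\lambda=2^\kappa$. Finally, $\VV_\kappa$ is dense in $\PP_{\NS_\kappa}$.
\end{proof}

\begin{remark}
One cannot replace $\Dl_\kappa$ by simplicity in Theorem~\ref{thm:A}. By a theorem of Woodin, it is consistent relative to large cardinals that $\diamondsuit_\kappa$ fails at an inaccessible $\kappa$ (see \cite{golshani}). Add a sequence $G$ of $\kappa$-many Cohen reals to such a model. For every $x\in2^\kappa$ in $V[G]$, we have $x\restr\alpha\in V[G\restr\alpha]$ for club many $\alpha$, so the sets $2^\alpha\cap V[G\restr\alpha]$ witness $\Dl_\kappa$. However, $\kappa$ is no longer inaccessible. Also, $\diamondsuit_\kappa$ still fails: by the countable chain condition, a name for a diamond sequence would give a guessing sequence of countable families in $V$, contrary to Kunen's theorem.
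\end{remark}

For ideals that do not include $\NS_\kappa$, Theorem~\ref{thm:B} settles the topological problem. Its statements are necessary for Axiom $A^*$ and sufficient for the preservation of $\kappa^+$, but we have not characterized these two properties in that generality.

\begin{question}
For which ideals $\II\not\supseteq\NS_\kappa$ does $\PP_\II$ satisfy Axiom $A^*$? For which does it preserve $\kappa^+$?
\end{question}

\end{document}
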